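\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Property (FA) for wreath products]{Property (FA) for Wreath Products:\\ a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cornulier and Kar that describes the permutational wreath products with Property~(FA). The fixed vertex is found directly, by choosing a generator whose fixed subtree is as far as possible from a base vertex. The same argument proves their theorem on hereditary Property~(FA).
\end{abstract}

\maketitle

\section{Introduction}

Following Serre \cite{S}, we say that a group has {\it Property~(FA)} if it fixes a vertex whenever it acts without inversions on a simplicial tree. This property passes to quotients. A group with Property~(FA) does not map onto $\mathbf{Z}$, and it has {\it cofinality $\neq\omega$}, meaning that it is not the union of a strictly increasing sequence of subgroups \cite[I.6.1, Theorem~15]{S}. For countable groups, cofinality $\neq\omega$ amounts to finite generation.

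Let $A$ and $B$ be groups and let $X$ be a $B$-set. Take a copy $A_x$ of $A$ for each $x\in X$, and for $Y\subset X$ put $A^{(Y)}=\bigoplus_{x\in Y}A_x$. The {\it permutational wreath product} is
$$A\wr_X B=A^{(X)}\rtimes B,$$
where $B$ permutes the coordinates, so that $bA_xb^{-1}=A_{b.x}$. When $X=B$ with the action by left translations, we get the {\it standard} wreath product $A\wr B$. The purpose of this note is to simplify the proof of the following result.

\begin{theorem}[Cornulier--Kar {\cite[Theorem~1.1]{CK}}]\label{t1}
Let $A$ be a non-trivial group and let $X$ be a non-empty $B$-set with finitely many orbits and no fixed point. For $G=A\wr_X B$, these two conditions are equivalent:
\begin{itemize}
\item $G$ has Property (FA);
\item $B$ has Property (FA), and $A$ has finite abelianisation and cofinality $\neq\omega$.
\end{itemize}
\end{theorem}

No countability is assumed. Leemann and Schneeberger \cite[Theorem~C]{LS} later showed that the finiteness of the number of orbits is also necessary, and Andrew \cite{A} applied the theorem to automorphism groups of free products. Both papers quote it from \cite{CK}, which contains the only earlier proof we know of.

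That proof studies the fixed subtrees of the whole subgroups $A_x$. It therefore meets three cases: $A_x$ may fix a vertex, contain a hyperbolic element, or do neither. The third case is excluded through a theorem of Tits on fixed ends. The other two are analysed for transitive $X$, and a further argument with an invariant line deals with several orbits.

We work with single elements instead. All elements of the subgroups $A_x$ are elliptic. Among those with a fixed vertex in a given ball, centred at a vertex fixed by $B$, we take one whose fixed subtree is farthest from the centre. Its fixed vertex nearest to the centre is then fixed by all the others (Proposition~\ref{main}). This treats all the orbits at once, and neither ends nor the three cases are needed.

A group has {\it hereditary Property~(FA)} if each of its subgroups of finite index has Property~(FA). Proposition~\ref{main} also yields the following.

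\begin{theorem}[Cornulier--Kar {\cite[Theorem~1.6]{CK}}]\label{hfa}
Let $A$ and $B$ be finitely generated groups and assume that $B$ is infinite. For $G=A\wr B$, these two conditions are equivalent:
\begin{itemize}
\item $G$ has hereditary Property (FA);
\item $B$ has hereditary Property (FA), and the abelianisation of $A$ is finite.
\end{itemize}
\end{theorem}

In \cite{CK} this is reduced to the case of abelian $A$, which is settled by a result on normal subgroups of amalgams. Both steps are avoided here.

\begin{remark}
Several ingredients are borrowed. The exclusion of hyperbolic elements by means of a commuting conjugate is taken from the proofs of Propositions~1.3 and~2.3 in \cite{CK}; see \cite[Section~2]{B} for an earlier statement of this kind. Lemma~\ref{lem} is a sharpened form of the standard fact that commuting elliptic elements have a common fixed vertex. Its equality case appears, for the subgroups $A_x$, in the proof of \cite[Proposition~2.3]{CK}. Choosing the subtree farthest from a root is a familiar way to prove the Helly property of trees. Commuting conjugates are also used to produce common fixed points in \cite[Lemma~2.4 and Section~3]{A}. Our contribution is to combine these ideas at the level of elements, where a single extremal choice replaces the case analysis.
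\end{remark}

\section{Property (FA)}

In this section we prove Theorem~\ref{t1}. Trees are identified with their vertex sets, and all actions are without inversions. An element $g$ is {\it elliptic} if its fixed set $T^g$ is non-empty, in which case $T^g$ is a subtree. Otherwise $g$ is {\it hyperbolic}. We use two basic facts about a tree $T$ (see \cite[I.6.4]{S}).

\begin{itemize}
\item[(T1)] Every vertex has a unique nearest vertex in a given non-empty subtree, called its {\it projection}. If two vertices have different projections, the geodesic joining them passes through both projections.
\item[(T2)] The vertices moved least by a hyperbolic element $g$ form a line, its {\it axis}, on which $g$ is a non-trivial translation. The centraliser of $g$ preserves this line. It acts on it by translations, since no reflection commutes with a non-trivial translation.
\end{itemize}

Let a group act on $T$, and fix a base vertex $v$. For an elliptic element $g$, let $p_g$ be the projection of $v$ to $T^g$, and put
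$$r(g)=d(v,T^g)=d(v,p_g).$$

\begin{lemma}\label{lem}
Let $g$ and $h$ be commuting elliptic elements. If $r(h)\le r(g)$, then $h$ fixes $p_g$. In particular, if $r(h)=r(g)$, then $p_h=p_g$.
\end{lemma}

\begin{proof}
The geodesic from $v$ to $p_h$ has length at most $d(v,T^g)$, so only its last vertex can lie in $T^g$. By (T1), its endpoints have the same projection to $T^g$, namely $p_g$. As $h$ fixes $p_h$ and preserves $T^g$, it fixes this projection. If $r(h)=r(g)$, then $p_g$ is a vertex of $T^h$ at distance $r(h)$ from $v$, so it equals $p_h$.
\end{proof}

Both theorems rest on the next statement.

\begin{proposition}\label{main}
Let $B$ be a subgroup fixing $v$, and let $S$ be a set of elliptic elements, invariant under conjugation by $B$. Assume that
\begin{itemize}
\item[$(*)$] for all $a,s\in S$, some $B$-conjugate of $a$ commutes with both $a$ and $s$.
\end{itemize}
Put $S_n=\{s\in S: r(s)\le n\}$. Then for every $n\ge 0$, the subgroup $G_n=\langle B,S_n\rangle$ fixes a vertex.
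\end{proposition}

\begin{proof}
Since $B$ fixes $v$, conjugation by $B$ preserves $r$. We may assume that $S_n\neq\emptyset$. Choose $a\in S_n$ with $r(a)$ maximal. Given $s\in S_n$, let $a'$ be a conjugate of $a$ as in $(*)$. Then $r(s)\le r(a)=r(a')$, so Lemma~\ref{lem} shows both that $p_{a'}=p_a$ and that $s$ fixes $p_{a'}$. Thus every element of $S_n$ fixes $p_a$.

The subtree $\bigcap_{s\in S_n}T^s$ is therefore non-empty. It is $B$-invariant, so the projection of $v$ to it is fixed by $B$, and hence by $G_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Assume that $G$ has Property~(FA). Then so does its quotient $B$. If $A$ were the union of a strictly increasing sequence of subgroups $K_n$, then $G$ would be the union of the strictly increasing sequence $K_n\wr_X B$. So $A$ has cofinality $\neq\omega$. Summing the coordinates maps $G$ onto the abelianisation $A^{\mathrm{ab}}$, and we conclude as in \cite[Section~1]{LS}. If $A^{\mathrm{ab}}$ were infinite, it would have a countably infinite quotient: embed a countably infinite subgroup in a countable divisible abelian group, and extend the embedding to a homomorphism on $A^{\mathrm{ab}}$, using that divisible groups are injective. Having Property~(FA), this infinite abelian quotient would be finitely generated. It would then map onto $\mathbf{Z}$, which is impossible.

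Conversely, assume the second condition and let $G$ act on a tree $T$. Choose a base vertex $v$ fixed by $B$, and put $S=\bigcup_{x\in X}A_x$. Let $a\in A_x$. Since some $b\in B$ moves $x$, there is a conjugate $a'=bab^{-1}$ which centralises $A_x$. This has two consequences.
\begin{itemize}
\item The element $a$ is elliptic. Otherwise $a'$ is hyperbolic, and by (T2) the group $A_x$ acts on the axis of $a'$ through a homomorphism to $\mathbf{Z}$. This homomorphism is trivial as $A^{\mathrm{ab}}$ is finite. So $a$ fixes a vertex, a contradiction.
\item Condition $(*)$ holds: use $a'$ if $s\in A_x$, and $a$ itself otherwise.
\end{itemize}
Hence each subgroup $G_n$ of Proposition~\ref{main} fixes a vertex. For each $x$, the subgroups $A_x\cap G_n$ form a non-decreasing sequence with union $A_x$. As $A$ has cofinality $\neq\omega$, we get $A_x\subset G_n$ for large $n$. Since $G$ is generated by $B$ and finitely many of the $A_x$, it equals $G_n$ for some $n$, and so it fixes a vertex.
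\end{proof}

\begin{remark}
The same proof gives the version of Theorem~\ref{t1} for Property~(F$\mathbf{R}$), the fixed point property on $\mathbf{R}$-trees, stated in \cite[Remark~1.10]{CK}. Necessity follows as above, since (F$\mathbf{R}$) implies (FA) and passes to quotients. For sufficiency, (T1) holds for closed subtrees and (T2) holds with real translations \cite[Section~1]{CM}. Discreteness was needed only to know that $r$ attains a maximum on $S_n$. To ensure this, put $S_n=\{s\in S:r(s)\le t_n\}$, where $(t_n)$ is a non-decreasing cofinal sequence in the set $r(S)$.
\end{remark}

\section{Hereditary Property (FA)}

We now apply Proposition~\ref{main} with $S$ a finite index subgroup of $A^{(B)}$. We write $[g,h]=ghg^{-1}h^{-1}$. The double commutator below is a classical device. It takes the place of the theorem of Gruenberg \cite{G} used in \cite{CK}.

\begin{proof}[Proof of Theorem \ref{hfa}]
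Assume that $G$ has hereditary Property~(FA). Then so does its quotient $B$. Its quotient $A^{\mathrm{ab}}$ is finitely generated and does not map onto $\mathbf{Z}$, so is finite.

Conversely, assume the second condition, and let $H$ have finite index in $G$. A group has Property~(FA) as soon as one of its finite index subgroups does \cite[I.6.3]{S}, so we may assume that $H$ is normal. Put $N=H\cap A^{(B)}$ and $C=H\cap B$. The subgroup $NC$ of $H$ has finite index in $G$. So it is finitely generated, and it is enough to prove that it has Property~(FA).

Let $NC$ act on a tree, and choose a base vertex fixed by $C$. As $C$ is infinite, for any finite subsets $Y,Z$ of $B$ there is $c\in C$ with $cY\cap Z=\emptyset$: take $c\notin ZY^{-1}$. Thus, given a finite $Z\subset B$, every element of $N$ has a $C$-conjugate centralising $A^{(Z)}$. In particular $(*)$ holds for $S=N$, with $C$ in the role of $B$.

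Let us check that every $a\in N$ is elliptic. Let $Y$ be its support. Choose $c,c'\in C$ such that $Y$, $cY$ and $c'Y$ are pairwise disjoint. Let $Z$ be their union, and put $F=N\cap A^{(Z)}$. For $u,w\in A^{(Y)}$, the elements $[u,c]$ and $[w,c']$ lie in $F$, because $H$ is normal. In $A^{(Y)}\times A^{(cY)}\times A^{(c'Y)}$ they have the form $(u,\ast,1)$ and $(w,1,\ast)$, so
$$[u,w]=\big[[u,c],[w,c']\big]\in[F,F].$$
Hence $a^k\in[F,F]$, where $k=|A^{\mathrm{ab}}|$. Now take a $C$-conjugate $a'$ of $a$ centralising $F$. If $a$ were hyperbolic, then by (T2) the group $F$ would act on the axis of $a'$ through a homomorphism to $\mathbf{Z}$. This homomorphism would vanish on $a^k$, hence on $a\in F$. So $a$ would fix a vertex, a contradiction.

By Proposition~\ref{main}, $NC$ is the union of a non-decreasing sequence of subgroups, each fixing a vertex. Being finitely generated, it equals one of them.
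\end{proof}

\end{document}
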